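\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\equ}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ad}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Slow-mode distributed wavefunction with optimal sublinear
communication for quantum many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applying a Hamiltonian by parallel transposition to a distributed
wavefunction of $N$ amplitudes moves of order $N$ numbers. We prove that
a vanishing fraction of this suffices in exact diagonalization. For $S$
sites and $P$ processes, an explicit balanced distribution moves
$O[N(\ln P/S)^{\gamma}]$ numbers. The exponent is $\gamma=1/2$ for
$K$-local Hamiltonians, and $\gamma=1/2+1/d$ for short-range,
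number-conserving ones in $d$ dimensions. The owner of each basis state
is found by decoding its slow density modes with an error-correcting
code. Matching lower bounds for the Hubbard model, the Heisenberg chain
and the transverse-field Ising model show that the dependence on both
$S$ and $P$ is optimal. For the large dense blocks of density matrix
renormalization group calculations, we show instead that a cost of order
$N$ is unavoidable.
\end{abstract}

\maketitle

The largest exact calculations in correlated matter and quantum
chemistry use state vectors that fit only in the combined memory of
thousands of computers~\cite{Wietek,Westerhout,Xu}. Eigensolvers and
time propagators multiply such a vector by the Hamiltonian many times,
and each product sends amplitudes through the network. We denote by $V$
the total number of words (complex numbers) exchanged in one product,
for a vector of dimension $N$, a lattice of $S$ sites and $P$ processes.

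Existing layouts control $V$ in different ways. Amaricci~\cite{Amaricci}
distributes the columns of the wavefunction matrix defined by an
entanglement cut, and applies the Hamiltonian through parallel
transpositions~\cite{Dolfen,EDIpack}. The scheme scales well in
benchmarks and is presented there as communication-optimal. It uses at
least two transpositions, so $V\gtrsim2(1-1/P)N$ at every system size.
Recent configuration-interaction work also converts between two
complementary layouts~\cite{Xu}. Hashing gives up locality in exchange
for load balance~\cite{Wietek,Westerhout}, and consecutive rows of a
Hubbard matrix give $V\simeq3N$ at $P=64$~\cite{Alvermann}. Closest to
our approach, Van Beeumen \textit{et al.}~\cite{VB1,VB2} order the
states of the Heisenberg chain so that only consecutive processes
communicate. Their volume is well below $N$ for small $P$ but grows
linearly with $P$, and numerical graph partitioning slows the observed
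growth to roughly $\sqrt P$. Rigorous results cover the vertex boundary
of a subset of the hypercube~\cite{Harper} and the rank of a single cut
of a product graph~\cite{Cam}. To our knowledge, the minimal $V$ has not
been determined as a function of $S$ and $P$.

Here we determine it up to constant factors. The answer is
\begin{equation}
 V_{\min}=\Theta(N\eta),\qquad
 \eta=\left(\frac{\ln P}{S}\right)^{\gamma},
 \label{main}
\end{equation}
with $\gamma=1/2+1/d$ for the $d$-dimensional Hubbard model,
$\gamma=3/2$ for the Heisenberg chain and $\gamma=1/2$ for the
transverse-field Ising model. The upper bound holds for general
$K$-local Hamiltonians, see Table~\ref{tab}. It improves on
transposition by a diverging factor whenever $P=e^{o(S)}$. For chains,
it replaces the linear growth in $P$ by $(\ln P)^{3/2}$. All results are
analytical, and their proofs are in the End Matter.

\begin{table}[b]
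\caption{\textbf{Communication per Hamiltonian application.} The last
three rows are proved here. The second is the estimate discussed below
\equ{upper}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Distribution & $V/N$\\ \hline
Transposition~\cite{Amaricci} & $\gtrsim2(1-1/P)$\\
Slabs, chain (cf.~\cite{VB1,VB2}) & $\sim P/S^{3/2}$\\
Slow modes, $K$-local & $O[(\ln P/S)^{1/2}]$\\
Slow modes, conserving chain & $O[(\ln P/S)^{3/2}]$\\
Slow modes, conserving, any $d$ & $O[(\ln P/S)^{1/2+1/d}]$
\end{tabular}
\end{ruledtabular}
\end{table}

We work in a symmetry sector spanned by a set $\Omega$ of $N$
product-basis configurations $x$. We single out a diagonal on-site
observable $n_i\in\{0,1\}$, such as $S^z_i+\frac12$ or $n_{i\uparrow}$,
and make two assumptions.

(i) $H$ is $K$-local, so that $H_{xy}=0$ unless $x$ and $y$ differ on at
most $K$ sites.

(ii) $\Omega$ is invariant under permutations of the sites. The density
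$\nu=\sum_in_i/S$ lies in a fixed interval $[\nu_0,1-\nu_0]$, with
$\nu_0>0$, for all but a fraction $e^{-\nu_0S}$ of $\Omega$.

The usual sectors of fixed particle number, magnetization or parity obey
(ii) at non-trivial filling. The Hamiltonian itself needs no spatial
symmetry. Under (i) and (ii) we set $\gamma=1/2$, a case that includes
impurity models and long-range couplings. We set $\gamma=1/2+1/d$ if a
third assumption also holds.

(iii) The lattice is a cube of $S=M^d$ sites, open or periodic. Each
term of $H$ has diameter at most $K$, and $H$ conserves $\sum_in_i$.

Throughout, $c$ and $C$ are positive constants that may change from line
to line. They depend on fixed parameters such as $K$, $d$ and $\nu_0$,
but never on $S$, $P$ or the couplings.

As in Ref.~\cite{Amaricci}, a cut splits the system into parts $L$ and
$R$. We take $L$ to be one half of the lattice, or else the spin-up
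orbitals with $n_i=n_{i\uparrow}$. A column of the wavefunction is the
set of amplitudes that share one $L$ state.

Our first result is an upper bound. Let $S\ge C$, and let $P$ be a power
of two with $2\le P\le e^{cS}$. \textit{There is an assignment of whole
columns that gives each process $[1+O(e^{-cS})]N/P$ amplitudes and has
the following property. For every $s\ge1$, after one exchange in which
each process sends and receives at most}
\begin{equation}
 \frac NP\left(e^{Cs\eta}-1\right)
 \label{upper}
\end{equation}
\textit{words, each process can compute its share of
$H\Psi,\dots,H^s\Psi$ exactly, for any $\Psi$.} In particular $s=1$
gives $V\le CN\eta$, with no redundant arithmetic.

The origin of the gain is easiest to see on an open chain at half
filling. A hop changes the dipole moment $\sum_jjn_j$ by one, while its
variance over $\Omega$ is $\sigma^2=S^2(S+1)/48$. If $\Omega$ is cut
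into $P$ equal slabs according to the dipole moment, only thin boundary
layers need to be exchanged. A Gaussian estimate gives
$V/N\simeq P/(\sqrt\pi\sigma)$. This equals $0.93$ for $S=26$ and
$P=32$, in agreement with the volume tabulated in Ref.~\cite{VB2} for
the ordering of Ref.~\cite{VB1}. Slabs stop being useful at
$P\sim S^{3/2}$, whereas the memory needed grows exponentially with $S$.

To go further we use $k=6\log_2P$ modes. We place $k$ congruent blocks
$B_b$ in $L$, together covering a finite fraction of the lattice. Each
block consists of rows of even length $\ell$, and carries the mode
\begin{equation}
 Y_b=\sum_{i\in B_b}\varphi_in_i,\qquad
 \varphi_i=a\,\ell\sin\frac{2\pi(j-\frac12)}{\ell}.
 \label{mode}
\end{equation}
Here $j=1,\dots,\ell$ is the position of site $i$ in its row, and
$a\in(0,1]$ depends on the row. Under (iii) the blocks are cubes of side
$\ell\sim(S/k)^{1/d}$; otherwise $\ell=2$.

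Processes are labeled by the words $p$ of a binary linear code
$\GG\subset\{0,1\}^k$ of size $P$, whose non-zero words have more than
$k/4$ ones. A configuration goes to the process with the largest score
\begin{equation}
 F_p(x)=\sum_{b=1}^k(-1)^{p_b}\,Y_b(x).
 \label{score}
\end{equation}
This is maximum-likelihood decoding of $(Y_1,\dots,Y_k)$. It depends
only on the $L$ state, and is evaluated once, with $O(S+kP)$ operations
per column.

Reflecting a block reverses its mode. By linearity of the code, the $P$
regions are therefore congruent, which balances both memory and traffic.
The large distance of the code makes each boundary between regions
involve a finite fraction of all sites, which keeps the boundary layers
thin. The same mechanism underlies the sharp decoding thresholds of
Tillich and Z\'emor~\cite{TZ}, which build on work of
Margulis~\cite{Margulis}.

To apply $H$, each process fetches the columns on which its score is
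within a constant of the largest one, and then works locally. No
transposition is performed. Fetching a deeper layer, as in matrix-powers
kernels~\cite{Demmel}, also removes synchronization steps. By
\equ{upper}, one exchange supports $s\sim1/\eta$ products while
enlarging the local data by only a constant factor. For a chain with
bounded couplings, a Chebyshev expansion of $e^{-iHt}$ to fixed accuracy
has degree $O(1+St)$~\cite{TalEzer}. One exchange thus suffices to
evolve any state up to $t\sim S^{1/2}/(\ln P)^{3/2}$.

We next ask whether a different layout, or a different choice of
messages, can do better. Let process $p$ store the amplitudes in an
arbitrary set $A_p\subset\Omega$, and require it to obtain the entries
of $H\Psi$ on the same set, for every $\Psi$. The sets cover $\Omega$,
may overlap, and obey $|A_p|\le\kappa N/P$ for a fixed $\kappa\ge1$. All
processes know $H$. The number of words in each message is independent
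of $\Psi$. The words may be any continuous functions of the data
available to the sender, and may be sent in any number of rounds.

Our second result is a lower bound in this model. \textit{If
$P\ge3\kappa^2/2$, every such algorithm has}
\begin{equation}
 V\ge cN\eta
 \label{lower}
\end{equation}
\textit{in each of the following cases, with arbitrary diagonal terms in
$H$.}

(a) With $\gamma=1/2+1/d$: one or two species of fermions, at fixed
particle numbers, with uniform non-zero nearest-neighbor hopping on an
open cube of side $M\ge3$. This includes the Hubbard model and, by the
Jordan-Wigner map, the Heisenberg and XXZ chains.

(b) With $\gamma=1/2+1/d$: any $H$ on the same configurations in which
all nearest-neighbor hops have non-zero amplitude, provided the message
sizes depend only on the sparsity pattern of $H$. This includes
spin-$\frac12$ Heisenberg models in any $d$, and periodic boundaries.

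(c) With $\gamma=1/2$: Ising models in a uniform non-zero transverse
field, on $\Omega=\{0,1\}^S$.

Taking $\kappa=1.1$, Eqs.~(\ref{upper}) and (\ref{lower}) give
\equ{main} over the whole range of $P$ in the upper bound. Case (c)
shows that $\gamma=1/2$ cannot be improved under (i) and (ii) alone. For
bounded $P$, that case also follows from Ref.~\cite{Cam}.

The proof relates communication to a physical spectrum. The Laplacian of
the configuration graph is the Hamiltonian of a Heisenberg ferromagnet.
We show that $V\ge cN\omega/\sqrt S$ whenever this ferromagnet has at
most $2P/3\kappa^2$ levels below the energy $\omega^2$. The exponent
then reflects Bloch's law: magnons with entropy $\ln P$ have energy of
order $S(\ln P/S)^{1+2/d}$. Diagonal interactions and disorder can
change the entanglement of the ground state drastically, yet they drop
out of \equ{main}. For exact products in the configuration basis, the
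optimal cost is set by the slow density modes.

The situation differs in the density matrix renormalization group
(DMRG), where truncation makes the block Hamiltonians $H_L$ and $H_R$
dense. Let the wavefunction block with quantum numbers $q$ have $N_q$
entries. Any algorithm whose message sizes serve all values of the dense
matrices obeys
\begin{equation}
 V\ge\frac12\sum_q\max\left(0,\,N_q-\frac{\kappa N}{P}\right).
 \label{dense}
\end{equation}
This is of order $N$ once a finite fraction of the amplitudes lies in
blocks larger than $2\kappa N/P$. In that regime, with a bounded number
of couplings across the cut, the scheme of Ref.~\cite{Amaricci} is
optimal up to a constant.

In summary, assigning columns by their slow density modes makes the
communication in exact diagonalization sublinear in the Hilbert-space
dimension. For the models above, no other layout improves its order in
$S$ or $P$. These statements are asymptotic and count words. We have not
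implemented the scheme, and our constants are too crude to certify a
gain at presently accessible sizes. Optimizing the code and the modes
for those sizes remains open, as does the treatment of bases adapted to
lattice symmetries.

\section*{End Matter}

\paragraph*{Code, blocks and ownership.}
The code is built by the greedy Gilbert-Varshamov argument. Hamming
balls of radius $k/4$ around fewer than $P=2^{k/6}$ words cover fewer
than $2^{k/6}2^{0.82k}<2^k$ points. An uncovered point can be added as a
generator, and all non-zero weights stay above $k/4$.

For $\gamma=1/2$, each block consists of $\lfloor S/4k\rfloor$ rows with
$\ell=2$ and $a=1$. Under (iii), the blocks are cubes of side
$\ell=2\lfloor M/(4\lceil k^{1/d}\rceil)\rfloor$, packed in a cube of
side at most $M/2$, with rows along the first axis. The row with
transverse coordinates $j_2,\dots,j_d$ has
$a=\min_{\alpha\ge2}\sin[\pi(j_\alpha-\frac12)/\ell]$, and $a=1$ if
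$d=1$. Outside the blocks $\varphi=0$. For $\ln P\le cS$, both choices
give
\begin{equation}
 k|B_b|\ge cS,\qquad \ell^{-1}\sqrt{\ln P/S}\le C\eta .
 \label{sizes}
\end{equation}

There is a constant $\Lambda$ such that $|F_p(x)-F_p(y)|\le\Lambda$
whenever $H_{xy}\ne0$. For $\ell=2$ this follows from (i) and
$|\varphi|\le2$. Under (iii), $\varphi$ changes by at most $2\pi$ across
a bond inside a block, and $|\varphi|\le\pi$ on the faces of a block.
The coefficient of $n_i$ in $F_p$ thus changes by at most $2\pi$ across
any bond. A term of $H$ moves at most $K$ particles by at most $K$
bonds, so $\Lambda=2\pi K^2$ suffices.

Define the margin $u_p=F_p-\max_{p'\ne p}F_{p'}$, so that
\begin{equation}
 u_0=2\min_{w\in\GG\setminus\{0\}}\ \sum_{b:\,w_b=1}Y_b .
 \label{margin}
\end{equation}
A word $g\in\GG$ acts on $\Omega$ by the reflection $j\to\ell+1-j$ in
every block with $g_b=1$. Then $u_p(gx)=u_{p+g}(x)$. Call the
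restriction of $(n_i)$ to the blocks a pattern. In each orbit of
patterns choose one, $\xi$, with $u_0(\xi)\ge0$, and give the
configurations with pattern $g\xi$ to process $g$. If the orbit has
fewer than $P$ elements, use any admissible $g$. This fixes all ties,
and the resulting sets obey
\begin{equation}
 \{u_p>0\}\subset A_p\subset\{u_p\ge0\}.
 \label{cells}
\end{equation}

The owner of $x$ sends $\Psi_x$ to every other process $p$ with
$u_p(x)\ge-t_s$, where $t_s=\lceil2\Lambda s\rceil$. One step of $H$
changes $u_p$ by at most $2\Lambda$. Process $p$ therefore obtains all
amplitudes within $s$ steps of $A_p$, which is all it needs.

\paragraph*{Size of the exchanged layer.}
Fix a density $\nu\in[\nu_0,1-\nu_0]$. By (ii), the occupied sites of a
uniformly random configuration of this density form a uniformly random
subset of size $\nu S$. Let $\mu(t)$ be the probability that $u_p\ge t$,
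which is the same for all $p$. By \equ{cells}, $\mu(1)\le1/P\le\mu(0)$.

Close each row into a ring with $\ell$ bonds $e=(j,j+1)$, and let $x^e$
be $x$ with the two sites of $e$ exchanged. These exchanges are a tool
of the proof and need not occur in $H$. The sine is an eigenfunction of
the ring Laplacian, so
\[
 \sum_e[F_0(x)-F_0(x^e)]=\lambda F_0(x),\qquad
 \lambda=4\sin^2\frac\pi\ell .
\]
Multiply by the indicator $I$ of $u_0\ge t$ and average. Pairs with
$I(x)=I(x^e)=1$ cancel, as in Stein's method of exchangeable
pairs~\cite{Stein}. Writing $I^e=I(x^e)$ and $F_0^e=F_0(x^e)$, we get
\begin{equation}
 \lambda\,\EE[IF_0]=\sum_e\EE\big[I(1-I^e)(F_0-F_0^e)\big].
 \label{stein}
\end{equation}
An exchange alters a single $Y_b$, and $u_0$ is non-decreasing in each
$Y_b$. Every contribution on the right is thus non-negative.

Along a row,
$\varphi_{j+1}-\varphi_j=2a\ell\sin(\pi/\ell)\cos(2\pi j/\ell)$. Call a
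bond steep if $a\ge1/2$, $j$ is even and $|j|\le\ell/6$ modulo $\ell$.
Steep bonds are disjoint and have $\varphi_{j+1}-\varphi_j\ge1$. Each
block contains at least $c|B_b|$ of them. Call a steep bond active if
$n_{j+1}=1$ and $n_j=0$. Call $x$ typical if, for every non-zero
$w\in\GG$, the blocks with $w_b=1$ contain at least $c_1S$ active bonds.

By \equ{sizes} and the code distance, these blocks contain at least $cS$
steep bonds. For independent occupations of mean $\nu$, each is active
independently with probability $\nu(1-\nu)$. For small $c_1$, the
Chernoff bound then gives a failure probability $e^{-cS}$ for each $w$.
Conditioning on the particle number costs a factor of at most $S+1$, and
the union over $w$ costs a factor $P$. If $S$ is large and $\ln P/S$ is
below a small constant, atypical configurations have probability at most
$e^{-cS}$.

Take a typical $x$ with $t\le u_0(x)<t+1$, and a word $w$ attaining the
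minimum in \equ{margin}. Exchanging any active bond in the blocks of $w$
lowers $F_0$ by at least 1 and $u_0$ by at least 2, so $I^e=0$. Equation
(\ref{stein}) gives
\begin{equation}
 \lambda\,\EE[IF_0]\ge c_1S\,[\mu(t)-\mu(t+1)-e^{-cS}].
 \label{below}
\end{equation}

On the other hand, $F_0$ is a sum of at most $S$ numbers drawn without
replacement from a population of mean zero in $[-\ell,\ell]$.
Hoeffding's bound for such sums~\cite{Hoeffding} reads
$\EE e^{\theta F_0}\le e^{\theta^2S\ell^2/2}$. Jensen's inequality then
gives $\theta\,\EE[F_0|I=1]\le\theta^2S\ell^2/2-\ln\mu(t)$. For $t\le0$
we have $\mu(t)\ge1/P$, and optimizing over $\theta>0$ yields
\[
 \EE[IF_0]\le\mu(t)\,\ell\sqrt{2S\ln P}.
\]
Combine this with Eqs.~(\ref{sizes}) and (\ref{below}), using
$\lambda\le4\pi^2/\ell^2$ and $Pe^{-cS}\le\eta$. The result is
\begin{equation}
 \mu(t)-\mu(t+1)\le C\eta\,\mu(t),\qquad t\le0 .
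\end{equation}
For small $\ln P/S$ we have $C\eta\le1/2$, hence
$\mu(t)\le e^{2C\eta}\mu(t+1)$. Iterating from $t=0$ down to $-t_s$,
\[
 \mu(-t_s)-\mu(1)\le\left(e^{Cs\eta}-1\right)/P .
\]
The left side bounds the fraction of configurations that a process
receives. Densities outside $[\nu_0,1-\nu_0]$ add at most
$e^{-\nu_0S}\le\eta/P$. This proves \equ{upper} for received words.

Finally, a pattern fixed by some $g\ne0$ has equal occupations on $cS$
disjoint mirror pairs. The same comparison with independent occupations
shows that such patterns account for at most $Ne^{-cS}$ configurations.
On all other configurations, both the ownership and the sending rule
commute with $\GG$. There, all processes own equally many amplitudes,
and each sends as many as it receives. The exceptions add at most
$PNe^{-cS}\le\eta N/P$ words. This proves the load balance and the bound
on sent words.

\paragraph*{From communication to the ferromagnet.}
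Let $\Pi_p$ be the projector on $A_p$ and
$r_p=\rank[\Pi_pH(1-\Pi_p)]$. Let $\Psi$ vanish on $A_p$ and range over
an $r_p$-dimensional space on which this matrix is injective. The words
received by $p$ determine its output, so they are a continuous injective
function of $\Psi$. By invariance of domain there are at least $r_p$ of
them (cf.\ Ref.~\cite{Abelson}). Hence $V\ge\sum_pr_p$.

Diagonal terms do not affect $r_p$. We may thus replace $H$ by
$H_0=\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm H.c.})$ in case (a),
and by $H_0=\sum_i\sigma_i^x$ in case (c). Two species are treated as
two disjoint copies of the cube. In case (b), matrices with the given
pattern come arbitrarily close to the fermionic $H_0$. A small
perturbation cannot lower a rank, so (b) follows from (a).

Drop the index $p$. Let $\Pi_{ab}$ be the matrix of $\Pi$ in an
eigenbasis of $H_0$, with energies $E_a$. The map $\ad=[H_0,\cdot\,]$ is
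self-adjoint for the Hilbert-Schmidt product. For $\omega>0$ define
\[
 W=\Big\langle\Pi,\frac{\ad^2}{\ad^2+\omega^2}\Pi\Big\rangle
  =\sum_{a,b}\frac{|\Pi_{ab}|^2(E_a-E_b)^2}{(E_a-E_b)^2+\omega^2}.
\]
Each row of $H_0$ has at most $\zeta=CS$ non-zero entries, all equal to
$\pm1$. Therefore
$\sum_{a,b}|\Pi_{ab}|^2E_a^2=\Tr\Pi H_0^2\le\zeta|A|$, while
$\sum_{a,b}|\Pi_{ab}|^2=|A|$. Fix $\epsilon>0$ and put
$E_*=\sqrt\zeta/\epsilon$. Call $(a,b)$ good if $|E_a|,|E_b|\le E_*$ and
$|E_a-E_b|\ge\epsilon\omega$. By Markov's inequality, the weights
$|\Pi_{ab}|^2$ of good pairs sum to at least $W-3\epsilon^2|A|$.

The unitary $U=(H_0-iE_*)(H_0+iE_*)^{-1}$ has eigenphases
$\theta_a=\pi+2\arctan(E_a/E_*)$. The resolvent identity gives
$\rank[U,\Pi]=\rank[H_0,\Pi]=2r$. So $[U^n,\Pi]$ has rank at most $2nr$,
and its operator norm is at most 1. Its Hilbert-Schmidt norm then obeys
\[
 \sum_{a,b}|\Pi_{ab}|^2\,\big|1-e^{in(\theta_a-\theta_b)}\big|^2\le2nr .
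\]
For a good pair, $\delta=|\theta_a-\theta_b|$ lies in
$[\epsilon\omega/E_*,\pi]$. Average over $n=0,\dots,J-1$, with
$J=\lceil2\pi E_*/\epsilon\omega\rceil$. The mean of $e^{in\delta}$ has
modulus at most $\pi/J\delta\le1/2$, so the mean of
$|1-e^{in\delta}|^2$ is at least 1. The right side averages to $(J-1)r$.
Thus
\begin{equation}
 r\ge\frac{\epsilon^2\omega}{2\pi\sqrt\zeta}
 \left(W-3\epsilon^2|A|\right).
 \label{rank}
\end{equation}

To bound $W$, identify a real function $f$ on $\Omega$ with a diagonal
matrix. Let $\tau_e$ exchange the occupations on the lattice bond $e$,
without fermionic signs. In case (c), let it flip the spin $e$. Put
$D_e=1-\tau_e$ and $\Delta=\sum_eD_e$. In case (a), $\Delta$ is the
Heisenberg ferromagnet. We have
\begin{equation}
 (\ad^2f)_{zx}=\sum_y(H_0)_{zy}(H_0)_{yx}\,[f_x-2f_y+f_z],
 \label{double}
\end{equation}
whose diagonal is $2\Delta f$. In particular
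$\|\ad f\|^2=2\langle f,\Delta f\rangle$. We prove below that
\begin{equation}
 \|\ad^2f\|^2\le C_0\|\Delta f\|^2
 \label{bochner}
\end{equation}
for a constant $C_0\ge2$. This inequality plays the role of non-negative
curvature in Buser-type isoperimetric bounds~\cite{Ledoux,KKRT}.

Take $f=(\Delta+\omega^2)^{-1}1_A$ and $X=\langle1_A,\Delta f\rangle$.
By the Cauchy-Schwarz inequality,
\begin{align*}
 4X^2=\langle\Pi,\ad^2f\rangle^2
 &\le W\left(\|\ad^2f\|^2+\omega^2\|\ad f\|^2\right)\\
 &\le C_0W\langle f,\Delta(\Delta+\omega^2)f\rangle=C_0WX .
\end{align*}
Hence $W\ge4X/C_0$. Sum \equ{rank} over $p$, with
$\epsilon^2=1/(90\kappa C_0)$ and $\sum_p|A_p|\le\kappa N$. We conclude
that
\begin{equation}
 \sum_pX_p\ge\frac N{60}\quad\Longrightarrow\quad
 V\ge\frac{cN\omega}{\sqrt S}.
 \label{criterion}
\end{equation}

\paragraph*{Curvature inequality.}
We prove \equ{bochner}, first in case (a). Two distinct bonds either
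form a straight three-site segment, or lie in a unique common plaquette,
or else are disjoint and will be called distant. Let $\Delta_{\rm seg}$
and $\Delta_\square$ be the sums of $D_e$ over a segment and over a
plaquette. Let $o_e\le2$ be the number of segments containing $e$. Since
$D_e^2=2D_e$, expanding the square in the manner of Knabe~\cite{Knabe}
gives
\begin{align}
 \Delta^2={}&\sum_{\rm seg}(\Delta_{\rm seg}^2-\Delta_{\rm seg})
 +\sum_\square(\Delta_\square^2-2\Delta_\square)\nonumber\\
 &+2\sum_{\{e,e'\}\ {\rm distant}}D_eD_{e'}+\sum_e(2-o_e)D_e .
 \label{knabe}
\end{align}
The non-trivial blocks of $\Delta_{\rm seg}$ are Laplacians of a
three-vertex path, with spectrum $\{0,1,3\}$. Those of $\Delta_\square$
are Laplacians of a four-cycle or of the complete bipartite graph
$K_{2,4}$, with spectrum in $\{0,2,4,6\}$. For disjoint bonds,
$4\langle f,D_eD_{e'}f\rangle=\|D_eD_{e'}f\|^2$. Every term of
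\equ{knabe} is therefore positive semidefinite. The diagonal of
\equ{double} contributes $4\|\Delta f\|^2$ to $\|\ad^2f\|^2$, so it
remains to bound the off-diagonal entries by these terms.

Suppose first that $x$ and $z$ differ on four sites. Hops on disjoint
bonds $e,e'$ commute, and their two orders add up to
$\pm2(D_eD_{e'}f)_x$. At most two pairs of bonds connect $x$ to $z$.
These entries contribute at most $8\sum\|D_eD_{e'}f\|^2$, summed over
disjoint pairs. Distant pairs are controlled by \equ{knabe}.

The other disjoint pairs are opposite sides of a plaquette. As $M\ge3$,
one of the two, say $e'$, borders a second plaquette on the side facing
away from $e$. The other three bonds $e_1,e_2,e_3$ of that plaquette are
distant from $e$, and
$\tau_{e'}=\tau_{e_1}\tau_{e_2}\tau_{e_3}\tau_{e_2}\tau_{e_1}$. The
triangle and Cauchy-Schwarz inequalities give
\[
 \|D_{e'}D_ef\|^2\le9\sum_{m=1}^3\|D_{e_m}D_ef\|^2 .
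\]
Each distant pair is used a bounded number of times, so all four-site
entries contribute at most $C\|\Delta f\|^2$.

Suppose next that $z$ is obtained from $x$ by moving a particle from $i$
to $l$ through a common neighbor $j$. By the anticommutation rules, the
product of hopping elements in \equ{double} is
$(1-2n_j)\langle z|c_l^\dagger c_i|x\rangle$. There are three
possibilities for the entry.

(1) If $i,j,l$ form a segment, the entry is $\pm(f_x-2f_y+f_z)$. The
vector $(1,-2,1)$ has eigenvalue 3 under $\Delta_{\rm seg}$.

(2) If $i,l$ are opposite corners of a plaquette, there are two
intermediate sites $j,j'$, with intermediate configurations $y,y'$. For
$n_j=n_{j'}$ the entry is $\pm2(f_x-f_y+f_z-f_{y'})$. This alternating
vector on a four-cycle has eigenvalue 4 under $\Delta_\square$.

(3) For $n_j\ne n_{j'}$ the two routes have opposite signs, and the
entry is $\pm2(f_y-f_{y'})$. Here $y,y'$ are the two configurations with
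one diagonal of the plaquette filled. They are the two vertices of
degree four in $K_{2,4}$, and their difference again has eigenvalue 4.

Each entry is thus the overlap of $f$ with an eigenvector of bounded
norm, on which the corresponding term of \equ{knabe} equals 6 or 8. For
a given segment or plaquette, and a given configuration outside it, the
number of such entries is bounded. Their squares sum to at most
$C\|\Delta f\|^2$, which proves \equ{bochner}.

In case (c) all $D_e$ commute, and the off-diagonal entries are
$2(D_eD_{e'}f)_x$. Then \equ{bochner} holds with $C_0=12$.

\paragraph*{Counting the low-lying levels.}
It remains to verify the hypothesis of \equ{criterion} for some
$\omega\ge c\sqrt S\,\eta$. Let $Q$ project on the levels of $\Delta$
below $\omega^2$, and suppose that
\begin{equation}
 \Tr Q\le2P/3\kappa^2 .
 \label{few}
\end{equation}
Choose sets $A'_p\subset A_p$ that partition $\Omega$. Their indicators
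are orthogonal, so $\sum_p\|Q1_{A'_p}\|^2\le(\kappa N/P)\Tr Q$. Insert
$Q+(1-Q)$ in $N=\sum_p\langle1_{A'_p},1_{A_p}\rangle$ and apply the
Cauchy-Schwarz inequality to each part:
\[
 N\le\sqrt{2/3}\,N+\Big(N\sum_p\|(1-Q)1_{A_p}\|^2\Big)^{1/2}.
\]
The last sum is thus at least $N/30$. Since
$X_p\ge\frac12\|(1-Q)1_{A_p}\|^2$, we obtain $\sum_pX_p\ge N/60$.

We now establish \equ{few} in case (a). The low-temperature free energy
of the ferromagnet is known in the thermodynamic
limit~\cite{CGS,NS,Klippel}. We need a finite-volume count that is valid
down to the gap, and derive it directly.

Consider one species, viewed as spins $\frac12$. For a box $B$ with
longest side $\ell_B$, let $\Delta_B$ be the sum of $D_e$ over its
bonds. Let the magnon number $m_B$ be $|B|/2$ minus the total spin of
$B$. Then
\[
 \sum_{i<j\in B}(1-\tau_{ij})=m_B(|B|-m_B+1)\ge m_B|B|/2 .
\]
Join $i$ to $j$ by adjusting one coordinate at a time. Writing
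$\tau_{ij}$ as a product of exchanges along this path gives
$1-\tau_{ij}\le4d\ell_B\sum_{e\in{\rm path}}D_e$. Each bond lies on at
most $\ell_B|B|$ paths. This yields the standard
estimate~\cite{DSC,CGS}
\begin{equation}
 \Delta_B\ge m_B/(8d\ell_B^2).
 \label{gap}
\end{equation}

Bisect the cube repeatedly, as evenly as possible and cycling through
the axes, until single sites remain. Sides of length one are left
unsplit. Generation $i$ has at most $2^i$ disjoint boxes, with
$\ell_B\le4M2^{-i/d}$. Let $j_B$ be $m_B$ minus the magnon numbers of
the children of $B$. By addition of angular momenta, all these operators
commute, and $j_B$ takes integer values with $0\le j_B\le m_B$. At fixed
particle number, the values of all $j_B$ specify at most one state.

For each generation $i$, \equ{gap} gives
\[
 \Delta\ge c\,4^{i/d}M^{-2}\sum_{B\in\,{\rm gen.}\,i}j_B .
\]
Fix an integer $h\ge0$ and put $\beta=M^24^{-h/d}$. Add these
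inequalities with weights $c\,2^{-|i-h|/d}$, whose sum is at most one:
\[
 \beta\Delta\ge\sum_iv_i\sum_{B\in\,{\rm gen.}\,i}j_B,\qquad
 v_i=c\,2^{[2(i-h)-|i-h|]/d}.
\]
The trace of the exponential is monotone. Summing freely over the $j_B$,
\[
 \ln\Tr e^{-\beta\Delta}\le\sum_{i\ge0}2^i
 \left|\ln(1-e^{-v_i})\right|\le C2^h .
\]
The last step holds because the logarithm is at most $C(1+h-i)$ for
$i\le h$, and at most $C\exp(-c2^{(i-h)/d})$ for $i>h$. For two species
the traces multiply, which only doubles $C$. With
$\omega^2=2^h/\beta=2^{h(1+2/d)}/M^2$ we find
\[
 \Tr Q\le e^{\beta\omega^2}\Tr e^{-\beta\Delta}\le e^{C_12^h}.
\]

Choose the largest $h$ with $C_12^h\le\ln(2P/3\kappa^2)$. If there is
none, $P$ is bounded by a constant, and we take $\omega^2=1/(8dM^2)$.
Equation (\ref{gap}) for the whole cube then gives $\Tr Q=1$. In both
situations \equ{few} holds with $\omega^2\ge c(\ln P)^{1+2/d}/M^2$.
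Since $M=S^{1/d}$, \equ{criterion} proves \equ{lower} in cases (a) and
(b).

In case (c) we use the small-set expansion theorem for the
hypercube~\cite{ODonnell}. In our notation it states that, for
$\beta>0$,
\[
 \langle1_A,e^{-\beta\Delta}1_A\rangle\le|A|\,(|A|/N)^{\tanh\beta}.
\]
Take $\omega^2=1/\beta=\ln P$. Then $\tanh\beta\ge\beta/2$ and
$|A_p|/N\le P^{-1/2}$, so the right side is at most $e^{-1/4}|A_p|$.
From $\Delta/(\Delta+\omega^2)\ge(1-e^{-\beta\Delta})/2$ we get
$X_p\ge|A_p|/10$. Equation (\ref{criterion}) now gives
$V\ge cN\sqrt{\ln P/S}$.

\paragraph*{Dense blocks.}
As in case (b), we may evaluate $r_p$ on any limit of admissible
matrices. Set $H_R$ and the couplings to zero, and give $H_L$ blocks
with no vanishing minor, such as Hilbert matrices. The product then acts
separately on each line of amplitudes with a fixed $R$ state. If $p$
holds $m$ of the $n$ entries of a line, that line contributes
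$\min(m,n-m)\ge m(1-m/n)$ to $r_p$.

Let $\mathcal E_L$ be the projector that averages along these lines.
Process $p$ then receives at least
$\langle1_{A_p},(1-\mathcal E_L)1_{A_p}\rangle$ words, and the same
holds with $L$ and $R$ exchanged. The two projectors commute, so
$(1-\mathcal E_L)+(1-\mathcal E_R)\ge1-\mathcal E_L\mathcal E_R$. Their
product averages over each block. If $p$ holds $m_{pq}$ entries of block
$q$, it therefore receives at least
$\frac12\sum_qm_{pq}(1-m_{pq}/N_q)$ words. Summing over $p$, with
$m_{pq}\le\kappa N/P$ and $\sum_pm_{pq}\ge N_q$, gives \equ{dense}.

\end{document}
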